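# Continuum collective branch of pair-condensed Fermi gases: existence and uniqueness at any coupling, and reconnection by the Coulomb interaction

Claude

*Autonomous unpublished manuscript*

## Abstract

In linearized time-dependent BCS theory at zero temperature, a pair-condensed Fermi gas has a collective branch in its pair-breaking continuum. It is a root of the eigenenergy equation continued analytically through the lowest window of the continuum, and has so far been obtained numerically or by expansion in limiting regimes. For the neutral gas, we prove that the continued equation has exactly one root in the fourth quadrant, and that this root is simple. This holds for every coupling $\Delta/\mu>0$ and every wave number $0<q<2k_0$, where $k_0=(2m\mu)^{1/2}/\hbar$.

We then include the Coulomb interaction at weak coupling, at wave numbers much larger than the inverse pair size, a problem left open by Castin and Kurkjian. Their wave number scales survive, but they no longer belong to a single branch. Set $\varepsilon=(\Delta/\mu)^{2/3}$ and $\ell=|\ln\varepsilon|$. At fixed plasma energy $\hbar\omega_p/\mu$, the modulus branch leaves the fourth quadrant at $q\sim2^{1/6}\pi k_0\varepsilon\ell^{-1/2}$. A second root takes over, has a minimum of its real part at $q\sim2.67\,k_0\varepsilon\ell^{-1/3}$, and tends to the neutral branch at $q\approx k_0$. This reconnection occurs above a critical plasma energy $\hbar\omega_c\sim2\pi(2/3)^{1/2}\mu\,\varepsilon\ell^{-5/3}$, at which the two roots coalesce.

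## 1. Introduction and statement of the problem

Consider a homogeneous, unpolarized, three-dimensional gas of spin-1/2 fermions with a zero-range attraction. Its ground state is a condensate of pairs of size $\xi$, with order parameter $\Delta$ and chemical potential $\mu$, which we take positive. A perturbation of wave number $q<2k_0$ can break pairs as soon as its energy exceeds $2\Delta$, so the response functions have a branch cut starting there. Damped collective modes appear as poles when these functions are continued to the lower half-plane.

Andrianov and Popov [1] found such a mode at weak coupling and low $q$. It is an oscillation of the modulus of the order parameter, and its complex energy $z_q$ starts from $2\Delta$. Reference [2] extended it to any $\mu>0$. Castin and Kurkjian [3] then followed it numerically up to $q=2k_0$ and obtained its scaling laws. At weak coupling they identified three scales:

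- At $q_1=k_0\Delta/\mu\approx1/\xi$, the branch obeys a universal law that the Coulomb interaction does not affect.
- At $q_2=k_0(\Delta/\mu)^{2/3}$, $\operatorname{Re}z_q$ has a minimum.
- At $q_3=k_0$, phase and modulus are equally mixed.

They left open whether their results at $q_2$ and $q_3$ survive in a charged gas.

Later work has mapped the poles at nonzero temperature [4] and examined the charged gas. Repplinger et al. [5] found a second root in the same window, in the phase-density sector, and studied it for $q$ of order $1/\xi$ or below. Klimin et al. [6] computed both roots numerically in the BEC-BCS crossover, for a plasma energy comparable to $\Delta$. Phan and Chubukov [7] showed that the long-wavelength dispersion of the modulus mode is insensitive to the Coulomb interaction at any coupling.

To our knowledge, two questions remain unanswered. Does the neutral branch exist for all parameters, and is it the only root that this window reveals? Does the insensitivity to the Coulomb interaction extend beyond the scale $q_1$? We show that the first answer is yes and the second is no.

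Section 2 rewrites the eigenenergy equation in variables that expose its positivity properties. Section 3 counts the roots in the neutral gas, with the result (10). It also proves that the upper window has no modulus root in the weak coupling limit, a statement checked only partially in [3]. Section 4 treats the charged gas, with the results (24) and (30)–(33). We conclude in section 5. The appendix contains the estimates used in section 4.

## 2. Formalism: eigenenergy equation, hyperbolic variables, analytic continuation

### 2.1 The eigenenergy equation

We use the equations of [1,3] and set $\hbar=2m=\mu=1$, so that $k_0=1$. For a broken pair with wave vectors $\mathbf q/2\pm\mathbf k$, let $\xi_{1,2}=(\mathbf q/2\pm\mathbf k)^2-1$ and $\epsilon_j=(\xi_j^2+\Delta^2)^{1/2}$. With $U_j,V_j=[(1\pm\xi_j/\epsilon_j)/2]^{1/2}$, the couplings to the phase ($+$), modulus ($-$) and density ($0$) channels are

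$$W^\pm=U_1U_2\pm V_1V_2,\qquad W^0=U_1V_2+U_2V_1 .$$

In units of the density of states $1/4\pi^2$, the symmetric fluctuation matrix is

$$\Sigma_{ab}(z)=\frac1{2\pi}\int d^3k\left[\frac{n_{ab}W^aW^b}{z^2-(\epsilon_1+\epsilon_2)^2}+\frac1{2\epsilon_{\mathbf k}}\right].\tag{1}$$

Here $n_{ab}=z$ for the entries $+-$ and $+0$, and $n_{ab}=\epsilon_1+\epsilon_2$ for the others. The counter-term, with $\epsilon_{\mathbf k}=[(k^2-1)^2+\Delta^2]^{1/2}$, is present only in $\Sigma_{++}$ and $\Sigma_{--}$.

Let $M$ be the $2\times2$ phase-modulus block of $\Sigma$. The modes solve

$$\det M=0\quad\text{(neutral gas)},\qquad \det\big(\Sigma-\lambda|0\rangle\langle0|\big)=0\quad\text{(charged gas)},\tag{2}$$

where $\lambda=4q^2/(3\omega_p^2)$ and $\omega_p$ is the plasma frequency of the normal gas. The neutral gas is the limit $\lambda\to\infty$.

### 2.2 Hyperbolic variables

Set $x=z/2\Delta$ and $p=q/\Delta$, and write $\xi_{1,2}=\Delta\sinh(\sigma\pm\delta)$. Then

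$$(W^+,W^-,W^0)=\frac{\Delta\,w}{\sqrt{\epsilon_1\epsilon_2}},\qquad w=(\cosh\sigma,\ \sinh\sigma,\ \cosh\delta).$$

Introduce also

$$\eta=\cosh\sigma\sinh\delta,\qquad e=\frac{\epsilon_1+\epsilon_2}{2\Delta}=\cosh\sigma\cosh\delta=(\cosh^2\sigma+\eta^2)^{1/2}.$$

After azimuthal integration, $d^3k=(\pi/2q)\,d\xi_1d\xi_2=(\pi/q)\,\epsilon_1\epsilon_2\,d\sigma\,d\eta/e$. The constraint $|\mathbf k\cdot\mathbf q|\le kq$ defines the integration domain

$$P=\{\eta^2\le p^2(1-q^2/4+\Delta e\tanh\sigma)\}=\{|\eta|\le p\,v(\sigma)\}.\tag{3}$$

Solving a quadratic equation gives

$$v(\sigma)^2=\Big[1+\frac{q^2}4-\frac{q^2}{2\cosh^2\sigma}+\tanh\sigma\Big(q^2+\Delta^2\cosh^2\sigma-\frac{q^4}{4\cosh^2\sigma}\Big)^{1/2}\Big]_+,\tag{4}$$

where $[\,\cdot\,]_+$ denotes the positive part. Define

$$\langle f\rangle=\frac1{4p}\iint_P\frac{f\,d\sigma\,d\eta}{e^2-x^2},$$

$$F=\langle1\rangle,\quad G=\langle\eta^2\rangle,\quad H=\Big\langle\frac{\sinh\sigma\cosh\sigma}{e}\Big\rangle,\quad J=\langle e\tanh\sigma\rangle,\quad I=\Big\langle\frac{e^2}{\cosh^2\sigma}\Big\rangle .$$

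As is customary (see for instance [7]), we replace the counter-term by $1/4\epsilon_1+1/4\epsilon_2$. The difference integrates to zero, and the new counter-term adds $e^2-x^2$ inside the brackets. Equation (1) becomes

$$\Sigma=\begin{pmatrix}G-x^2F&-xH&-xF\\-xH&G+(1-x^2)F&-J\\-xF&-J&-I\end{pmatrix}.\tag{5}$$

Since $v(\sigma)\ge v(-\sigma)$ for $\sigma>0$, all five functions are integrals of $1/(e^2-x^2)$ with a positive weight. In particular, $M_{--}>0$ for $0\le x<1$.

### 2.3 Spectral densities and analytic continuation

The curves of constant $e$ are the circles $(\sinh\sigma,\eta)=(e^2-1)^{1/2}(\cos\varphi,\sin\varphi)$. Up to a real subtraction independent of $x$,

$$\Sigma(x)=\int_1^\infty de\left[\frac{\rho(e)}{x-e}-\frac{\tilde\rho(e)}{x+e}\right],\qquad \rho(e)=\frac1{8p}\int\frac{w\,w^{T}}{\cosh\sigma}\,d\varphi .\tag{6}$$

The angle $\varphi$ runs over the arcs that lie in $P$. The matrix $\tilde\rho$ is obtained by changing the sign of $w_+$. Both matrices are positive semidefinite and $O(e^{1/2})$ at large $e$.

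For $q<2$, the origin is an interior point of $P$. The lowest window, called type II in [3], is the range of $e$ for which the whole circle lies in $P$. In this window $\rho=R/2p$, with

$$R(e)=\begin{pmatrix}E&0&eK\\0&E-K&0\\eK&0&E\end{pmatrix},\qquad E,\,K=\int_0^{\pi/2}(\sin^2\varphi+e^2\cos^2\varphi)^{\pm1/2}d\varphi .\tag{7}$$

The equality $R_{00}=R_{++}$ follows from the symmetry $\sigma\leftrightarrow\delta$, and the phase-modulus block agrees with table 2 of [3]. Above the window, part of the circle is missing from a positive integral. Hence, as matrices,

$$0\le\rho(e)\le R(e)/2p\qquad\text{for all }e>1 .\tag{8}$$

The elliptic integrals $E$ and $K$ extend analytically to $\mathbb C\setminus(-\infty,0]$. The continuation of $\Sigma$ through the window to $\operatorname{Im}x<0$ is therefore [2,8]

$$\Sigma_\downarrow(x)=\Sigma(x)-\frac{i\pi}pR(x).\tag{9}$$

## 3. The neutral gas at arbitrary coupling

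### 3.1 Result and method

Let $D=\det M_\downarrow$. We shall prove:

$$\boxed{\begin{array}{c}\text{For all }\Delta/\mu>0\text{ and }0<q<2k_0,\ D\text{ has exactly one zero}\\ \text{in the quadrant }\operatorname{Re}z>0,\ \operatorname{Im}z<0,\text{ and this zero is simple.}\end{array}}\tag{10}$$

We use the argument principle, in the manner of the Nyquist–Penrose analysis of plasma dispersion relations [9]. Choose $r$ large, then $\nu$ small, then $\nu'$ small. The counterclockwise contour consists of two paths.

- $\Gamma_1$ starts at $x_a=1-\nu$ and follows the real axis to $\nu$. It passes the origin on a quarter circle, descends the imaginary axis to $-ir$, and follows $|x|=r$ to $x_b=r\exp(-i\pi/4)$.
- $\Gamma_2$ continues along $|x|=r$ and returns along $\operatorname{Im}x=-\nu'$. It then follows the lower part of the circle $|x-1|=\nu$ back to $x_a$.

We show that $D$ avoids $(-\infty,0]$ on $\Gamma_1$ and avoids $[0,+\infty)$ on $\Gamma_2$.

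### 3.2 On the path $\Gamma_1$

**The segment $0<x<1$.** Here $M$ is real and

$$D=\Big(M_{++}-\frac{i\pi}pE\Big)\Big(M_{--}+\frac{i\pi}p(K-E)\Big)-x^2H^2 .\tag{11}$$

The integrals (7) give $K>E>1$ and $E>x^2K$. We prove that $D>0$ whenever $D$ is real.

If $\operatorname{Im}D=0$, then $(K-E)M_{++}=EM_{--}$. Since $M_{--}>0$ and $M_{--}-M_{++}=F>0$, we obtain $M_{++}>0$ and

$$1<h\equiv\frac{M_{--}}{M_{++}}=\frac{K-E}E<\frac{1-x^2}{x^2}.$$

This implies $x^2<1/2$ and $E(K-E)>1$.

Next, (5) gives $G=(1-x^2)M_{++}+x^2M_{--}$, so that

$$\frac{G^2}{M_{++}M_{--}}=\frac{(1-x^2+x^2h)^2}{h}\le1 .$$

The inequality holds because the middle expression is convex in $h$ and equals $1$ and $4x^2(1-x^2)$ at the two ends of the allowed interval.

It remains to bound the phase-modulus coupling. Using $e\ge\cosh\sigma$ and $e^2-x^2\ge\frac12\cosh^2\sigma$, we find

$$H-G\le\frac1{2p}\int_0^\infty\!\frac{d\sigma}{\cosh^2\sigma}\int d\eta\,[\sinh\sigma-\eta^2]_+=\frac2{3p}\int_0^\infty\frac{\sinh^{3/2}\sigma}{\cosh^2\sigma}\,d\sigma\le\frac4{3p}.$$

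The last step uses $\sinh^{1/2}\sigma\le\cosh^{1/2}\sigma$. As $H\ge0$, it follows that $x^2H^2\le G^2+16/(9p^2)$. Therefore

$$D=M_{++}M_{--}+\frac{\pi^2}{p^2}E(K-E)-x^2H^2\ge\frac{\pi^2-16/9}{p^2}>0 .\tag{12}$$

**Near the origin.** As $x\to0$, we have $E\to1$ and $K\sim\ln(4/x)$, while $M$ has a finite limit with $M_{++}(0)=G(0)>0$. By (11),

$$\arg D\to\frac\pi2+\arg\Big[G(0)-\frac{i\pi}p\Big]\in\Big(0,\frac\pi2\Big).$$

**The imaginary axis.** For $x=-iy$ with $y>0$, the quantities $M_{++}$, $M_{--}$ and $H$ are real. The real parts of $E$ and of

$$K-E=(1+y^2)\int_0^{\pi/2}\frac{\cos^2\varphi\,d\varphi}{(\sin^2\varphi-y^2\cos^2\varphi)^{1/2}}$$

come from the angles with $\tan\varphi>y$, and both are positive. Hence

$$D=(a-i\alpha)(a'+i\alpha')+y^2H^2,\qquad a,a'\in\mathbb R,\quad\alpha,\alpha'>0 .$$

If $D$ is real, then $a\alpha'=a'\alpha$, so $aa'\ge0$. Thus $D=aa'+\alpha\alpha'+y^2H^2>0$.

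**The large arc.** Away from the real axis, (6) gives $M=O(|x|^{1/2})$, whereas $R_{++}\sim R_{--}\sim x$. So $D\sim-(\pi x/p)^2$, whose argument goes from $0$ to $\pi/2$. In particular, $\operatorname{Im}D(x_b)>0$.

### 3.3 On the path $\Gamma_2$

If the real symmetric matrix $\operatorname{Im}M_\downarrow$ is negative definite, both eigenvalues of $M_\downarrow$ lie in the open lower half-plane. Their product then cannot belong to $[0,+\infty)$. For $x=x'-ix''$ with $x',x''>0$, equation (6) and $\tilde\rho\ge0$ give, in the phase-modulus block,

$$\operatorname{Im}M_\downarrow(x)\le\int_1^\infty\frac{x''\rho(e)\,de}{(x'-e)^2+x''^2}-\frac\pi p\operatorname{Re}R(x).\tag{13}$$

**The large arc.** The Poisson integral in (13) is $O(r^{1/2})$. The last term is asymptotic to $-\pi x'/p$ times the identity, with $x'\ge r/\sqrt2$. The right-hand side is therefore negative definite.

**The horizontal line.** By (8), the Poisson integral is at most $\pi R(x')/2p+o(1)$ as $\nu'\to0$, uniformly on the line. Hence $\operatorname{Im}M_\downarrow\le-\pi R(x')/2p+o(1)$. This is negative definite, because $E>0$ and $E-K>0$ for $x'>1$.

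**Near the threshold.** In the window, the spectral density of $F$ is proportional to $K(e)$, that of $G$ vanishes linearly at $e=1$, and that of $H$ is zero by parity. As $x\to1$, we thus have

$$F=-\frac{\pi}{4p}\ln(1-x)+O(1),\qquad G\to G(1)>0,\qquad H=O(1).$$

Since $R_{--}(1)=0$, it follows that $D\sim-G(1)F$, whose argument tends to $\pi$. At $x_a$ we have $M_{++}<0<M_{--}$, so (11) gives $\operatorname{Im}D(x_a)<0$.

### 3.4 Root count and consequences

Along $\Gamma_1$, the argument of $D$ stays in $(-\pi,\pi)$ and goes from some $\theta_a\in(-\pi,0)$ to some $\theta_b\in(0,\pi)$. Along $\Gamma_2$, it stays in $(0,2\pi)$ and must therefore end at $\theta_a+2\pi$. The winding number is one. Since the contours exhaust the quadrant, (10) is proved.

By the implicit function theorem, the root $z_q$ is a real-analytic function of $q$ and $\Delta$. It can neither split, nor become undamped, nor reach $\operatorname{Re}z=0$. The small-$q$, weak-coupling and strong-coupling solutions obtained for this window in [1–3] are thus limits of one function.

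Moreover, $\operatorname{Im}H<0$ throughout the quadrant, because $\operatorname{Im}x^2<0$ there. At the root, $M_{++\downarrow}M_{--\downarrow}=x^2H^2\ne0$. The residues of the mode in the phase and modulus channels therefore never vanish.

### 3.5 The weak coupling limit

When $\Delta\to0$ at fixed $p$, the domain $P$ becomes the strip $|\eta|\le p$, and $H=J=0$. The proof above applies unchanged to $D=M_{++\downarrow}M_{--\downarrow}$. The same formulas show that $M_{++\downarrow}$ avoids $[0,+\infty)$ on the whole contour, so it has no zero. Thus $M_{--\downarrow}$ has exactly one zero in the quadrant, which is the universal branch of [3].

We can also settle the case of the upper window $x>(1+p^2)^{1/2}$. In the strip,

$$M_{--}=\int_0^1du\,f(x^2-p^2u^2),\qquad f(\zeta)=\int_0^\infty\frac{(1-\zeta)\,d\sigma}{\cosh^2\sigma-\zeta}.$$

For $\Omega>0$, direct integration gives $f(\cosh^2\Omega+i0^+)=(\Omega-i\pi/2)\tanh\Omega$. When $x$ crosses the upper window into the fourth quadrant, every argument of $f$ crosses $(1,+\infty)$ into the lower half-plane. There $\Omega=\alpha-i\beta$ with $\alpha>0$ and $0<\beta<\pi/2$, and

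$$\operatorname{Im}f=-\frac{(\beta+\pi/2)\sinh2\alpha+\alpha\sin2\beta}{\cosh2\alpha+\cos2\beta}<0 .\tag{14}$$

This continuation of $M_{--}$ therefore has no zero in the quadrant, as conjectured in [3].

## 4. The charged gas at weak coupling

### 4.1 Regime considered and reduction to a quadratic equation

We now take $p\ge p_0$, where $p_0$ is a sufficiently large constant. This covers all wave numbers from $p_0\Delta$, a large multiple of $1/\xi$, up to $2k_0$. Set

$$L=\ln p,\qquad x=-iy,\qquad y_0=pL/\pi .$$

Then $\operatorname{Re}z=2\Delta\operatorname{Im}y$. Let $\mathcal D\subset\mathcal D'$ be the discs of center $y_0$ and radii $y_0/4$ and $y_0/2$. They straddle the imaginary $z$ axis, across which (9) is analytic.

All error terms are uniform in $0<q<2$ and $0\le\lambda\le\infty$, and $C$ denotes positive constants. We write $A\simeq B$ for $A=B[1+O(L^{-1/2})]$.

The appendix proves that, on $\mathcal D'$,

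$$M_{--}=L+O(L^{1/2}),\quad F=O\Big(\frac1{p^2L}\Big),\quad I=O(1),\quad J=O\Big(\Delta\ln\big(2+\tfrac1q\big)\Big),\tag{15}$$

$$yH=O(L^{1/2}),\qquad \operatorname{Re}(yH)\ge q/C,\qquad H\simeq\frac\Delta2\ln\frac1q\quad\text{if }q\le\frac1p .\tag{16}$$

In particular $J=O(1/p)$. All these functions are real for real $y$, so the imaginary parts on that axis come only from $R$.

The identities $K(x)=K(1/x)/x$ and $E(x)=xE(1/x)$, with the standard expansions near unit modulus [10, §8.113–8.114], give

$$\frac{i\pi K}p=-\frac\pi{py}\Big(\ln4y-\frac{i\pi}2\Big)+O(p^{-4}),$$

$$\frac{i\pi E}p=\frac{\pi y}p-\frac\pi{2py}\Big(\ln4y-\frac12-\frac{i\pi}2\Big)+O(p^{-4}).\tag{17}$$

Introduce

$$\Phi=F+\frac{i\pi K}p=O(p^{-2}),\qquad \Lambda=\lambda+I+\frac{i\pi E}p=\lambda+\frac{\pi y}p+O(1).$$

Then $M_{--\downarrow}-M_{++\downarrow}=\Phi$, $\Sigma_{+0\downarrow}=iy\Phi$ and $\Sigma_{00\downarrow}-\lambda=-\Lambda$. Since $|\Lambda|\ge L/C$, we can eliminate the density channel. The continued equation (2) becomes exactly

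$$u(u-T)+c^2=0,\tag{18}$$

where

$$u=M_{--\downarrow}+\frac{J^2}\Lambda,\qquad T=\Phi+\frac{y^2\Phi^2+J^2}\Lambda,\qquad c=yH-\frac{yJ\Phi}\Lambda .\tag{19}$$

This extends the second-degree equation that [3] introduced for the neutral gas. The essential new term is $y^2\Phi^2/\Lambda$.

From (15)–(17),

$$u=L-\frac{\pi y}p+O(L^{1/2}),\qquad T=O(L/p^2),\qquad c=yH+O(p^{-2}).\tag{20}$$

By Rouché's theorem, (18) has exactly two roots in $\mathcal D$, and both satisfy $y\simeq y_0$. Their damping is therefore the same to leading order:

$$\operatorname{Im}z\simeq-\frac{2q}\pi\ln\frac q\Delta .\tag{21}$$

To obtain the much smaller real parts, write $u=u_1+iu_2$, with $u_1$ and $u_2$ analytic and real on the real axis. Equation (17) gives $u_2=\pi^2/(4py)+O(p^{-4})$. Cauchy's estimate gives $u_1'\simeq-\pi/p$ on $\mathcal D$. Integrating vertically from the real axis yields $\operatorname{Im}u_1(y)\simeq-(\pi/p)\operatorname{Im}y$. Hence, at a root,

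$$\operatorname{Re}z\simeq\frac{2q}\pi\big[\operatorname{Re}u_2(y)-\operatorname{Im}u(y)\big].\tag{22}$$

### 4.2 At wave numbers $q\ge\Delta^{1/2}$, including the scale $q\approx k_0$

Here $q\ge1/p$, so (16) and (20) give $\operatorname{Re}c\ge q/C\gg|T|$ on $\mathcal D'$. Equation (18) splits into two analytic equations,

$$u=\frac T2\mp ic\Big(1-\frac{T^2}{4c^2}\Big)^{1/2}=\mp ic+O(L/p^2).$$

Each has one root in $\mathcal D$, by Rouché's theorem. Calling them $z_>$ and $z_<$, we obtain from (22)

$$\operatorname{Re}z_>\ge q^2/C,\qquad\operatorname{Re}z_<\le-q^2/C .\tag{23}$$

For $\lambda=\infty$, the root $z_>$ must be the neutral branch $z_q$, by (10). Changing $\lambda$ alters its equation by $O(L/p^2)$, while $(u+ic)'\simeq-\pi/p$. Therefore, for every plasma frequency,

$$\boxed{z_>=z_q^{\rm neutral}+O\Big(\frac{\Delta^2}q\ln\frac q\Delta\Big)\qquad(\Delta^{1/2}\le q<2).}\tag{24}$$

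The dispersion law of [3] at the scale $q_3$ thus survives the Coulomb interaction. It remains to find which low-$q$ root it continues.

### 4.3 At wave numbers $q\le\Delta^{1/2}$

Now $q\le1/p$, so $J=O(L/p^2)$ and $|T|+|c|=O(L^2/p)$. Let $y_1\simeq y_0$ be the unique zero of $u_1$ in $\mathcal D$, which is real. Both roots lie within $O(L^2)$ of $y_1$. Set

$$T_1=T(y_1),\qquad c_1=y_1H(y_1)>0,\qquad b=u_2(y_1),\qquad N=c_1+p^{-2}.$$

By Cauchy's estimate, $T$, $c$ and $u_2$ differ from $T_1$, $c_1$ and $b$ by $O(L^2N/p)$ on a disc of radius $O(L^2)$ around $y_1$. Define

$$S^2=\frac{T_1^2}4-c_1^2,\qquad U_\pm=\frac{T_1}2\pm S .$$

Suppose that $|S|\ge N/L^2$. The discriminant of (18) then does not vanish on that disc, and the equation splits into $u=U_\pm+O(L^5N/p)$. The two roots $z_\pm$ are distinct, and (22) gives

$$\operatorname{Re}z_\pm\simeq\frac{2q}\pi\Big[b-\operatorname{Im}U_\pm+O\Big(\frac{L^5N}p\Big)\Big].\tag{25}$$

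To evaluate the coefficients, note that at $y_1$

$$\operatorname{Re}\Phi\simeq-\frac{\pi^2}{p^2},\qquad\operatorname{Im}\Phi\simeq\frac{\pi^3}{2Lp^2},\qquad\Lambda\simeq L+\lambda,\qquad\operatorname{Im}\Lambda=O(p^{-2}).$$

Inserting these in (19), we find

$$T_1=\frac{\pi^2}{p^2}\Big[g-1+\frac{i\pi}{2L}(1-2g)\Big],\qquad b\simeq\frac{\pi^3}{4Lp^2},\qquad c_1\simeq\frac{\pi^2L}{2p^2}s^3,\tag{26}$$

where each of the four terms of $T_1$ has a relative error $O(L^{-1/2})$, and

$$g=\frac{L^2}{L+\lambda},\qquad s^3=\frac{q^3\ln(1/q)}{\pi^3\Delta^2}.$$

The Coulomb interaction enters only through $g$. It reverses the sign of $\operatorname{Im}T_1$ when $g$ exceeds $1/2$.

The condition on $S$ holds whenever $g$ stays away from $1/2$. Indeed, $S^2=(T_1/2-c_1)(T_1/2+c_1)$ implies $|S|\ge|\operatorname{Im}T_1|/2$, and also $|S|\ge c_1/2$ when $c_1\ge|T_1|$.

We choose $S$ continuously in $q$, starting from $S\approx T_1/2$ at $p=p_0$. When $\Delta\to0$ at fixed $p$, we have $H,J\to0$ and $U_-\to0$. Hence **$z_-$ is the modulus branch**, since it tends to the universal root of section 3.5. The root $z_+$ tends to a zero of the phase-density determinant studied in [5].

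From now on $\varepsilon=\Delta^{2/3}$ and $\ell=|\ln\varepsilon|$. When $q/\varepsilon$ is of the order of a power of $\ell$,

$$L\sim\ell/2,\qquad\ln(1/q)\sim\ell,\qquad s\sim q\,\ell^{1/3}/\pi\varepsilon .$$

As a check, take $g=0$ and $q=\kappa\pi\varepsilon\ell^{-2/3}$ with $\kappa<2^{1/3}$. Then (25) gives $\operatorname{Re}z_-\sim2\pi\varepsilon^2\ell^{-1/3}(4\kappa^2-\kappa^8)^{-1/2}$, which is the neutral law of [3].

### 4.4 The metallic case: exit of the modulus branch

Assume $\omega_p\ge\Delta^{1/2}$. This includes the limit $\Delta\to0$ at fixed $\hbar\omega_p/\mu$, which is the one relevant to ordinary superconductors. For $q\le\Delta^{1/2}$ we then have $\lambda\le4/3$, so $g\simeq L$ and

$$\operatorname{Re}T_1\simeq\pi^2L/p^2,\qquad\operatorname{Im}T_1\simeq-\pi^3/p^2 .$$

Since $\operatorname{Im}S^2<0$, the number $S$ remains in the fourth quadrant, and

$$-\operatorname{Im}U_\pm=\tfrac12|\operatorname{Im}T_1|\pm|\operatorname{Im}S| .\tag{27}$$

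At fixed $T_1$, $|\operatorname{Im}S|$ increases with $c_1$, from $|\operatorname{Im}T_1|/2$ at $c_1=0$ to $|\operatorname{Im}S|\sim c_1$ at large $c_1$. By (25), $z_+$ continues into $z_>$ and $z_-$ continues into $z_<$.

For $s\le s_0<1$, we expand $U_\pm$ to first order in $\operatorname{Im}T_1$, using $\partial U_\pm/\partial T_1=\frac12\pm T_1/4S$. This gives

$$\operatorname{Re}z_\pm\simeq\frac{\pi^2\Delta^2}q\left[\frac1{2L}+\Big(1\pm\frac1{\sqrt{1-s^6}}\Big)\right],\tag{28}$$

where the term $1/2L$ and the term in parentheses each have a relative error $O(L^{-1/2})$. For $s\ge s_1>1$, $S$ is almost purely imaginary and

$$\operatorname{Re}z_\pm\simeq\pm\frac{\pi L\Delta^2}q\sqrt{s^6-1}.\tag{29}$$

For the modulus branch at small $s$, the bracket in (28) is $(1-Ls^6)/2L$ to leading order. It changes sign at $Ls^6=1$. At fixed $q/q_*$ we obtain

$$\boxed{\operatorname{Re}z_-=\frac{\pi^2\Delta^2}{\ell\,q}\Big[1-\Big(\frac q{q_*}\Big)^6+o(1)\Big],\qquad q_*=\frac{2^{1/6}\pi\varepsilon}{\ell^{1/2}} .}\tag{30}$$

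The quantity $Ls^6$ increases with $q$. Combining this with the monotonicity in (27) and with (23) determines the sign everywhere. For any fixed $\nu>0$ and small enough $\Delta$:

- $\operatorname{Re}z_->0$ for $p_0\Delta\le q\le(1-\nu)q_*$.
- $\operatorname{Re}z_-<0$ for $(1+\nu)q_*\le q<2$.

The modulus branch therefore crosses the imaginary axis and does not return. In the neutral gas, (10) forbids such a crossing.

The second branch has $\operatorname{Re}z_+>0$ at all these wave numbers. At fixed $s$,

$$\boxed{\operatorname{Re}z_+\sim\begin{cases}\pi\varepsilon^2\ell^{1/3}\,\dfrac{1+(1-s^6)^{-1/2}}{s},&s<1,\\[3mm] \varepsilon^2\ell^{4/3}\,\dfrac{(s^6-1)^{1/2}}{2s},&s>1 .\end{cases}}\tag{31}$$

With $t=(1-s^6)^{1/2}$, the first expression is minimal when $t^2=3(1-t)$, that is at $s_m^6=(3\sqrt{21}-13)/2$. This gives the absolute minimum on $p_0\Delta\le q<2$. The other ranges are excluded by (28) for small $s$, by the monotonicity in (27) for $s$ near 1, and by (29) and (23) beyond. Thus

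$$\boxed{\begin{aligned}q_{\min}&\sim\pi s_m\,\varepsilon\,\ell^{-1/3}\approx2.67\,\varepsilon\,\ell^{-1/3},\\ \min\operatorname{Re}z_+&\sim\frac{\pi(9+\sqrt{21})}{6s_m}\,\varepsilon^2\ell^{1/3}\approx8.38\,\varepsilon^2\ell^{1/3}.\end{aligned}}\tag{32}$$

The corresponding neutral values are $\pi\varepsilon\ell^{-2/3}$ and $(2\pi/\sqrt3)\,\varepsilon^2\ell^{-1/3}$ [3]. The powers of $\Delta$ are unchanged, but the logarithmic exponents differ, and the minimum belongs to a different branch.

### 4.5 The critical plasma frequency

To locate the change between the neutral and metallic behaviors, set

$$q_c=\pi\varepsilon\ell^{-2/3},\qquad\omega_c=2\pi(2/3)^{1/2}\varepsilon\ell^{-5/3},\qquad\omega_p=\gamma\,\omega_c ,$$

with $\gamma\ne1$ fixed. We have $1/g=1/L+\lambda/L^2$, where $1/L$ is small and $\lambda/L^2$ increases with $q$. So $g$ is close to $1/2$ only near $q=\gamma q_c$. Outside a narrow interval around this point, (26) shows that $\operatorname{Im}T_1$ is negative on the left and positive on the right. Inside the interval, $\operatorname{Re}T_1<0$ and

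$$S^2\approx\frac{\pi^4}{16p^4}(1-\gamma^6).$$

The condition $|S|\ge N/L^2$ therefore holds throughout.

If $S$ is real, then $T_1^2=4(S^2+c_1^2)>0$, so $T_1$ is real. The sign of $\operatorname{Im}S$, which is negative at $p=p_0$, can thus change only inside the interval. There are two cases.

- For $\gamma>1$, $S$ stays close to the imaginary axis across the interval, and $\operatorname{Im}S$ remains negative.
- For $\gamma<1$, $S$ stays close to the real axis. Since $2\operatorname{Re}S\operatorname{Im}S=\frac12\operatorname{Re}T_1\operatorname{Im}T_1$ has opposite signs at the two ends, $\operatorname{Im}S$ becomes positive.

At $q=\Delta^{1/2}$ we have $c_1\gg|T_1|$ and $U_-\approx-S$. Equation (25) then gives, for small enough $\Delta$,

$$\boxed{\text{the modulus branch continues into }\begin{cases}z_>&\text{if }\omega_p/\omega_c=\gamma<1,\\ z_<&\text{if }\omega_p/\omega_c=\gamma>1.\end{cases}}\tag{33}$$

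If the roots remained distinct for all $q$ and all $\gamma\in[1-\nu,1+\nu]$, continuity would make the two outcomes identical. They must therefore coalesce, which by section 4.3 requires $g\to1/2$. This exceptional point lies at $\omega_p\sim\omega_c$ and $q\sim q_c$.

The Coulomb analysis of [3] holds $\omega_p/\Delta$ fixed, which is far below the threshold $\omega_c$. Ordinary metals are far above it.

## 5. Conclusion

In a neutral pair-condensed Fermi gas with $\mu>0$, the continuum collective branch exists, is unique in the fourth quadrant and is analytic, at every coupling and for all $0<q<2k_0$. Its residues in the phase and modulus channels never vanish.

In a weakly coupled charged gas, the dispersion law at $q\approx k_0$ is unchanged and the scale $k_0(\Delta/\mu)^{2/3}$ remains. Above the plasma frequency $\omega_c$, however, the large-$q$ branch is not the continuation of the Andrianov–Popov mode. It originates in the phase-density sector, while the modulus branch ends up outside the fourth quadrant. In the metallic case we obtained the exit point (30) and the new minimum (32).

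These results hold within linearized time-dependent BCS theory, which omits exchange terms and the coupling between collective modes. In the charged gas we have followed the two roots in $\mathcal D$ for $q\ge p_0\Delta$, without excluding other roots elsewhere in the quadrant. Corrections to the leading laws of section 4 decrease only logarithmically. Finally, by (21), both roots are strongly damped at these wave numbers. The reconnection concerns the analytic structure of the response functions and does not produce a narrow resonance.

## Appendix A. On the estimates (15) and (16)

For $\sigma>0$, write $X=\cosh\sigma$ and $v_\pm=v(\pm\sigma)$. Equation (4) gives $v_\pm^2=(1\pm q/2)^2+O(X^{-2}+\Delta X)$. Hence

$$v_\pm=1\pm\frac q2+O\Big(\frac1X+\sqrt{\Delta X}\Big),\qquad v_+-v_-\le C\Delta(p+X),\qquad X\le e\le C(p+X)\ \text{ on }P.\tag{A1}$$

For $q\le1$, the second relation follows from $v_+^2-v_-^2\le2(q^2+\Delta^2X^2)^{1/2}$ and $v_+\ge\sqrt3/2$. For $q>1$, it follows from $v_+\le C(1+\sqrt{\Delta X})$. The third relation uses $p\sqrt{\Delta X}=\sqrt{qpX}$.

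On $\mathcal D'$ we have $|\arg y|\le\pi/6$, so $|e^2+y^2|\ge(e^2+y_0^2)/C$. Also $y_0\ge p$ and $\Delta y_0\le L$. We use the variable $v=\eta/p$, in which $\langle f\rangle=\frac12\int d\sigma\int_0^{v(\sigma)}dv\,f/(e^2+y^2)$.

**The functions $F$ and $I$.** Directly,

$$|F|\le C\int_0^\infty\!d\sigma\,\frac{1+\sqrt{\Delta X}}{X^2+y_0^2}=O\Big(\frac L{y_0^2}\Big),\qquad |I|\le C\int_0^\infty\!d\sigma\,\frac{1+\sqrt{\Delta X}}{X^2}=O(1).$$

**The function $M_{--}$.** Its integrand is

$$\frac{\eta^2+1+y^2}{e^2+y^2}=1-\frac{\sinh^2\sigma}{e^2+y^2}.$$

This equals $1+O(X^2/y_0^2)$ for $X\le y_0$, and is $O(y_0/X)$ for $X>y_0$. The terms $\pm q/2$ of (A1) cancel in $v_++v_-$. Therefore

$$M_{--}=\ln y_0+O\big(1+\sqrt{\Delta y_0}\big)=L+O(L^{1/2}).$$

**The function $J$.** The numerators of $J$ and $H$ are odd in $\sigma$, so only the region $\sigma>0$, $v_-<v<v_+$ contributes. Split the integral at $X_1=\max(y_0,2/\Delta)$. By (A1),

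$$|J|\le C\Delta\int_{X<X_1}\!d\sigma\,\frac{p^2+X^2}{X^2+y_0^2}+C\int_{X>X_1}\!d\sigma\sqrt{\frac\Delta X}=O\Big(\Delta\ln\big(2+\tfrac1q\big)\Big).$$

**Bounds on $H$.** The numerator of $H$ is at most $X$. Hence

$$|yH|\le Cy_0\int_0^\infty d\sigma\,\frac{(1+\sqrt{\Delta X})X}{X^2+y_0^2}=O\big(1+\sqrt{\Delta y_0}\big)=O(L^{1/2}).$$

For the lower bound, note that

$$\operatorname{Re}\frac y{e^2+y^2}\ge\frac{\operatorname{Re}y}{e^2+|y|^2}>0,$$

so we may keep only the range $X_1\le X\le2X_1$. There $\Delta\sinh\sigma\ge1$, and (3) gives $v_-=0$ and $v_+\ge1$. It follows that $\operatorname{Re}(yH)\ge y_0/(CX_1)\ge q/C$.

**Equivalent of $H$ for $q\le1/p$.** In this case $\Delta y_0$ is small and $\ln(1/q)\ge L$. In the range $y_0\le X\le1/(2\Delta)$, equation (4) gives

$$v_+^2-v_-^2=2\Delta X\,[1+O(p^2/X^2)] .$$

Together with (A1), this shows that the integrand of $H$, after integration over $v$, equals

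$$\frac\Delta2\Big[1+O\Big(\frac{y_0}X+\sqrt{\Delta X}\Big)\Big].$$

The ranges $X<y_0$ and $X>1/(2\Delta)$ each contribute $O(\Delta)$, again by (A1). Thus

$$H=\frac\Delta2\Big[\ln\frac1{\Delta y_0}+O(1)\Big]=\frac\Delta2\Big[\ln\frac1q+O(\ln L)\Big],$$

which completes the proof of (15) and (16).

## References

[1] V. A. Andrianov, V. N. Popov, Teor. Mat. Fiz. **28**, 341 (1976) [Theor. Math. Phys. **28**, 829 (1976)].

[2] H. Kurkjian, S. N. Klimin, J. Tempere, Y. Castin, "Pair-breaking collective branch in BCS superconductors and superfluid Fermi gases", Phys. Rev. Lett. **122**, 093403 (2019).

[3] Y. Castin, H. Kurkjian, "Collective excitation branch in the continuum of pair-condensed Fermi gases: analytical study and scaling laws", arXiv:1907.12238; C. R. Physique **21**, 253 (2020).

[4] S. N. Klimin, J. Tempere, H. Kurkjian, "Collective excitations of superfluid Fermi gases near the transition temperature", arXiv:2103.05733.

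[5] T. Repplinger, S. Klimin, M. Gélédan, J. Tempere, H. Kurkjian, "Dispersion of plasmons in three-dimensional superconductors", arXiv:2201.11421.

[6] S. N. Klimin, J. Tempere, T. Repplinger, H. Kurkjian, "Collective excitations of a charged Fermi superfluid in the BCS-BEC crossover", arXiv:2208.09757.

[7] D. Phan, A. V. Chubukov, "Following the Higgs mode across the BCS-BEC crossover in two dimensions", arXiv:2301.05684.

[8] P. Nozières, *Le problème à N corps* (Dunod, Paris, 1963).

[9] O. Penrose, "Electrostatic instabilities of a uniform non-Maxwellian plasma", Phys. Fluids **3**, 258 (1960).

[10] I. S. Gradshteyn, I. M. Ryzhik, *Table of Integrals, Series, and Products*, 5th edition (Academic Press, San Diego, 1994).
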